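\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{remas}[subsection]{Remarks}
\numberwithin{equation}{subsection}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mB}{\mathbb B}
\newcommand{\mS}{\mathbb S}
\newcommand{\co}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\oR}{\overline R}
\newcommand{\hR}{\widehat R}
\newcommand{\hS}{\widehat S}
\newcommand{\hoR}{\widehat{\overline R}}
\newcommand{\tA}{\widetilde A}
\newcommand{\tL}{\widetilde L}
\newcommand{\tC}{\widetilde{\mathcal C}}
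\newcommand{\tx}{\widetilde x}
\newcommand{\vsp}{v_{\rm sp}}
\newcommand{\ip}{[\tfrac1p]}
\newcommand{\rH}{{\rm H}}
\newcommand{\Rep}{{\bf Rep}}
\newcommand{\Par}{{\bf Par}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The range of the local $p$-adic Simpson correspondence]
{On the range of validity of the local $p$-adic Simpson correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article determines how far Faltings' local $p$-adic Simpson correspondence \cite{F} extends, for the affine logarithmic schemes of relative dimension $d$ studied by Abbes and Gros \cite{AG}. Their equivalence (\cite{AG} 14.7) concerns the generalized representations that are trivial modulo $p^\alpha$ for some $\alpha>\frac2{p-1}$. We prove three things.
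\begin{itemize}
\item The correspondence holds, with integral coefficients, for every $\alpha>\frac1{p-1}$.
\item For $d\geq2$ this bound is optimal, whatever functor one uses.
\item For $d=1$ and rational coefficients, no smallness condition is needed.
\end{itemize}

Section \ref{NC} fixes the notation and lists the facts taken from \cite{AG}. Section \ref{DS} establishes the integral correspondence for $\alpha>\frac1{p-1}$ \eqref{main1}. It also treats the critical exponent $\frac1{p-1}$, where the correspondence persists for topologically nilpotent Higgs fields \eqref{crit}. In the integral theories of \cite{F}, \cite{AG} and \cite{MW}, the threshold is at least $\frac2{p-1}$. In Section \ref{SEN} we recover the description of rational representations by Sen theory \eqref{decomp}, which goes back to Tsuji \cite{T}, and introduce parabolic Higgs modules. These are ordinary Higgs modules when the logarithmic structure is trivial on the generic fibre. In Section \ref{OPT} we construct, on every chart with $d\geq 2$, a representation trivial modulo $p^{1/(p-1)}$ whose endomorphism ring is not that of any Higgs module \eqref{division}. This rules out all fully faithful functors \eqref{main2}.

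The last two sections concern curves. Section \ref{EXP} uses the Galois cohomology of affinoid curves to construct a cocycle with values in a group of exponentials \eqref{cocycle}. In Section \ref{CUR} we twist by this cocycle and obtain an exact tensor equivalence between {\em all} rational generalized representations and {\em all} parabolic Higgs modules, extending the correspondence of \cite{AG} \eqref{main3}. Correspondences without smallness are known for proper varieties (\cite{F}, \cite{H2}). For non-proper curves, the closest earlier result that we know of is Heuer's theorem on line bundles \cite{H1}. Detailed comparisons with earlier work, and the limits of our results, are given in \ref{rem3}, \ref{rem4}, \ref{rem5} and \ref{rem7}.

\section{Notation and conventions}\label{NC}

\subsection{}\label{not1}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field. We denote by $\overline K$ an algebraic closure, by $C$ its completion, by $v$ the valuation with $v(p)=1$, by $\fm$ the maximal ideal of $\co_{\overline K}$ and by $\overline k$ its residue field. Exponents of $p$ are rational numbers. We fix a basis $\zeta=(\zeta_{p^n})$ of $\mZ_p(1)$ and put
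\[
\varpi=\zeta_p-1,\qquad \delta=v(\varpi)=\frac1{p-1}.
\]

Let $X=\Spec(R)$ be a logarithmic scheme over $\co_K$ with a toric chart satisfying conditions (C$_1$)--(C$_6$) of (\cite{AG} 6.2), of relative dimension $d\geq1$. It is log smooth and saturated over $\co_K$. On its generic fibre, which is smooth, the logarithmic structure is given by a strict normal crossings divisor, which we call the {\em boundary}.

We use the normal domains $R_1\subset R_m\subset R_\infty\subset\oR$ of (\cite{AG} 6.7). Thus $R_1$ is the ring of a connected component of $X\otimes\co_{\overline K}$, the ring $R_m$ is generated over $R_1$ by $m$-th roots of the elements of the chart, $R_\infty=\bigcup R_m$, and $\oR$ is the normalization of $R$ in the maximal extension that is \'etale on the generic fibre away from the boundary. The integers $m$ are ordered by divisibility, and ``large'' refers to this order.

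Let $\Delta$, $\Delta_\infty$ and $\Sigma$ be the Galois groups of $\oR/R_1$, $R_\infty/R_1$ and $\oR/R_\infty$. By (\cite{AG} 6.8, 6.10), $\Delta_\infty$ is a closed subgroup of $\widehat\mZ^d$ whose pro-$p$ part is $\mZ_p^d$. We denote this part by $\Gamma$ (it is $\Delta_{p^\infty}$ in \cite{AG}), a basis of it by $\gamma_1,\dots,\gamma_d$, and the corresponding coordinates by $\chi_i\colon\Delta\to\Delta_\infty\to\mZ_p$. The subgroup of $\Delta_\infty$ fixing $R_m$ is $U_m=\Delta_\infty\cap m\widehat\mZ^d$. Its inverse image in $\Delta$ is denoted by $\Delta_m$.

A hat denotes $p$-adic completion. We put
\[
\mB=\hoR\ip,\qquad A=\hR_1\ip,\qquad A_m=\hR_m\ip=A\otimes_{R_1}R_m,\qquad A_\infty=\bigcup_m A_m .
\]
The ring $A_\infty$ is not completed. For an element $b$ of an affinoid $C$-algebra, $\vsp(b)$ is the minimum of the $v(b(y))$ over the maximal ideals $y$.

\subsection{}\label{facts}
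We shall use the following facts.

(a) The roots of the elements of the chart are eigenvectors for $\Delta_\infty$ (\cite{AG} 7.14). Hence $R_\infty=\bigoplus_\nu R^{(\nu)}$, where $\nu$ runs through the finite order characters of $\Delta_\infty$ and $R^{(\nu)}$ is the $\nu$-eigenspace. The ring $R_m$ is the sum of the $R^{(\nu)}$ with $\nu(U_m)=1$. Each $R^{(\nu)}$ is a finitely generated torsion-free $R_1$-module of rank one.

(b) For $x\in\mB$, put $v(x)=\sup\{a \mid x\in p^a\hoR\}$, and similarly for matrices. If $S$ is a normal ring between $R_1$ and $\oR$, then $\hS\subset\hoR$ and $p^a\hS=\{x\in\hS\ip \mid v(x)\geq a\}$. Indeed, $p^a\oR\cap S\ip=p^aS$. Moreover $\bigcap_{\varepsilon>0}p^{a-\varepsilon}S=p^aS$, because $S$ is the normalization of the noetherian normal domain $R$ in an algebraic extension, hence an intersection of valuation rings of rank one.

(c) (Almost purity; \cite{AG} 6.17, 6.19, 6.23.) The ring $\oR$ is a filtered union of normalizations $S$ of $R_\infty$ in finite Galois extensions, with $S\ip$ finite \'etale over $R_\infty\ip$. For every discrete $\oR$-module $M$ with a continuous semi-linear action of $\Sigma$, the group $\rH^1(\Sigma,M)$ is killed by $\fm$. Finally, taking (b) into account, $\hoR{}^\Sigma=\hR_\infty$.

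(d) The ring $A_m$ is that of an affinoid domain in the analytification of $\Spec(R_m\otimes_{\co_{\overline K}} C)$. By (\cite{AG} 6.3, 6.6), $A$ is therefore smooth of pure dimension $d$, and $A_m$ is normal, finite and flat over $A$. Away from the boundary, $A_m$ is \'etale and Galois over $A$ with group $\Delta_\infty/U_m$. These rings need not be domains.

\subsection{}
An {\em integral} (resp.\ {\em rational}) {\em representation} is a finite projective module over $\hoR$ (resp.\ $\mB$) with a continuous semi-linear action of $\Delta$. Rational representations form a category $\Rep$. An integral representation is {\em $\alpha$-small} if it has a basis that is invariant modulo $p^\alpha$.

A basis $x$, written as a row, defines a cocycle $c$ by $g(x)=xc_g$. The cocycle of the basis $xW$ is $W^{-1}c_gg(W)$. A matrix $T$ defines a morphism from the representation with cocycle $c'$ to the one with cocycle $c$ if and only if $c_gg(T)=Tc'_g$ for all $g$.

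\subsection{}\label{higgs}
We use the basis of logarithmic differentials dual to $(\gamma_i)$, as in (\cite{AG} 13.10). A {\em Higgs module} over $\hR_1$ or $A$ is then a finite projective module $N$ with commuting endomorphisms $\theta_1,\dots,\theta_d$. It is {\em $\beta$-small} if it is free over $\hR_1$ and the $\theta_i$ are divisible by $p^\beta$. Let $w\in\co_C$ be the element $\xi^{-1}\log([\zeta])$ of {\em loc.\ cit.}; only the equality $v(w)=\delta$ will matter. We put
\[
\Theta_i=w\theta_i,\qquad \Theta(g)=\sum_i\chi_i(g)\Theta_i .
\]
When the exponential converges, we denote by $\mS(N)$ the module $\hoR\otimes_{\hR_1}N$ on which $g\in\Delta$ acts by $g\otimes\exp(\Theta(g))$. On the small Higgs modules of \cite{AG}, integral or rational, $\mS$ is isomorphic to the functor $\mathbb V$ defined there (\cite{AG} 13.12, 13.19, 13.23).

\section{Descent of integral representations}\label{DS}

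\begin{lem}\label{almost}
Let $\Sigma'$ be a closed subgroup of $\Delta$ that either is open in $\Sigma$, or contains $\Sigma$ with a quotient of order prime to $p$. Let $0<\alpha'<\alpha$, and let $c\colon\Sigma'\to1+p^\alpha\Mat_r(\hoR)$ be a continuous cocycle. There exists $W\in1+p^{\alpha'}\Mat_r(\hoR)$ such that $W^{-1}c_gg(W)=1$ for all $g\in\Sigma'$.
\end{lem}

The groups $\rH^1(\Sigma',\oR/p^a)$ are killed by $\fm$. This follows from \ref{facts}(c), by Shapiro's lemma in the first case and by injectivity of restriction to $\Sigma$ in the second. Fix $0<\varepsilon\leq\min(\alpha-\alpha',\alpha/2)$, and suppose that $c_g=1+p^ab_g$ with $a\geq\alpha$. Modulo $p^a$, $b$ is an additive cocycle. So there is $Y\in\Mat_r(\hoR)$ with $g(Y)-Y\equiv-p^\varepsilon b_g \bmod p^a$. For $W=1+p^{a-\varepsilon}Y$ we get $W^{-1}c_gg(W)\equiv1\bmod p^{2a-\varepsilon}$. As $2a-\varepsilon\geq a+\alpha/2$, we may iterate, and the product of the successive matrices $W$ converges.

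\subsection{}\label{setup}
Fix integers $m\geq1$ and $n\geq0$, and put $\delta_n=\delta/p^n=v(\zeta_{p^{n+1}}-1)$ and $g_i=\gamma_i^m$. Let $\Sigma'$ be the kernel of $\Delta_m\to\Gamma$, and $S_0=R_\infty^{\Sigma'}$. Let $S_i\subset S_0$ be the subring fixed by $g_1^{p^n},\dots,g_i^{p^n}$. By \ref{facts}, we have $\hoR{}^{\Sigma'}=\hS_0$ and $S_d=R_{mp^n}$. We also have an equivariant decomposition of $\hS_i$-modules
\[
\hS_{i-1}=\hS_i\oplus Y_i,
\]
where $Y_i$ is the completed sum of the $R^{(\nu)}\subset S_{i-1}$ with $\nu(g_i)^{p^n}\neq1$. For these characters $v(\nu(g_i)-1)\leq\delta_n$. Therefore
\begin{equation}\label{TS}
p^{\delta_n}Y_i\subset(g_i-1)Y_i,\qquad v(g_i(y)-y)\leq v(y)+\delta_n\quad(y\in Y_i\ip).
\end{equation}
We say that a continuous cocycle on $\Delta_m$ is {\em $(m,n)$-normalized of exponent $a$} if $a>\delta_n$, if it is trivial on $\Sigma'$, and if it takes its values in $1+p^a\Mat_r(\hR_{mp^n})$.

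\begin{lem}\label{rigid}
Let $a>\delta_n$, and let $c$ and $c'$ be square matrices over $\hS_i$ congruent to $1$ modulo $p^a$. Every matrix $T$ over $\hS_{i-1}\ip$ such that $c\,g_i(T)=Tc'$ has its entries in $\hS_i\ip$.
\end{lem}

Indeed, the component $T'$ of $T$ along $Y_i\ip$ satisfies the same equation. Hence $v(g_i(T')-T')\geq v(T')+a$, and $T'=0$ by \eqref{TS}.

\begin{prop}\label{descent}
{\rm (i)} If $c$ and $c'$ are $(m,n)$-normalized, every matrix $T$ over $\mB$ such that $c_gg(T)=Tc'_g$ for all $g\in\Delta_m$ has its entries in $A_{mp^n}$.

{\rm (ii)} If $\alpha>a>\delta_n$, every continuous cocycle $\Delta_m\to1+p^\alpha\Mat_r(\hoR)$ is cohomologous in $\GL_r(\hoR)$ to an $(m,n)$-normalized cocycle of exponent $a$.
\end{prop}

(i) The matrix $T$ is fixed by $\Sigma'$, and we apply \ref{rigid} for $i=1,\dots,d$ in turn.

(ii) By \ref{almost}, we may assume that the cocycle $c$ is trivial on $\Sigma'$ and congruent to $1$ modulo $p^a$. It then factors through the abelian group $\Delta_m/\Sigma'$ and has its entries in $\hS_0$. Suppose that it takes its values in $1+p^a\Mat_r(\hS_{i-1})$. We show that a change of basis over $\hS_{i-1}$ brings it into $1+p^a\Mat_r(\hS_i)$.

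Write $c_{g_i}=1+P+Q$ with $P\in p^a\Mat_r(\hS_i)$, $Q\in p^b\Mat_r(Y_i)$ and $b\geq a$. By \eqref{TS}, there is $Z\in p^{b-\delta_n}\Mat_r(Y_i)$ with $g_i(Z)=Z-Q$. Then
\[
c_{g_i}\,g_i(1+Z)-(1+Z)(1+P)=(P+Q)(Z-Q)-ZP\equiv0 \mod p^{b+a-\delta_n}.
\]
The change of basis $1+Z$ thus increases $b$ by $a-\delta_n>0$. Iterating, we find $W\in1+p^{a-\delta_n}\Mat_r(\hS_{i-1})$ such that the cocycle $c'_g=W^{-1}c_gg(W)$ satisfies $c'_{g_i}\in1+p^a\Mat_r(\hS_i)$. For every $g$ we have $c'_{g_i}g_i(c'_g)=c'_g\,g(c'_{g_i})$. So $c'_g$ has its entries in $\hS_i$, by \ref{rigid}.

It remains to recover the congruence modulo $p^a$ for all $g$. Let $\pr\colon\hS_{i-1}\to\hS_i$ be the projection, which is $\hS_i$-linear and equivariant. Replacing $W$ by $W\pr(W)^{-1}$, we may assume that $\pr(W)=1$; the entries of $c'$ remain in $\hS_i$. Applying $\pr$ to the congruence $Wc'_g=c_gg(W)\equiv g(W)\bmod p^a$ gives $c'_g\equiv1\bmod p^a$.

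\begin{teo}\label{main1}
For every $\alpha>\frac1{p-1}$, the functor $\mS$ is an equivalence from the category of $(\alpha-\frac1{p-1})$-small Higgs modules over $\hR_1$ to that of $\alpha$-small representations.
\end{teo}

The exponential identifies the first category with that of finite free $\hR_1$-modules with a continuous linear action of $\Gamma$ trivial modulo $p^\alpha$ (\cite{AG} 13.11). We apply \ref{descent} with $(m,n)=(1,0)$. Part (i) and \ref{facts}(b) give full faithfulness. Let $M$ be $\alpha$-small. For each $a$ with $\delta<a<\alpha$, part (ii) gives a basis of $M$ whose cocycle is normalized of exponent $a$. By (i), the $\hR_1$-module $N$ that it spans does not depend on $a$. Hence $(g-1)N\subset\bigcap_ap^aN=p^\alpha N$ for all $g\in\Gamma$, by \ref{facts}(b).

\subsection{}\label{levelp}
We turn to the exponent $\delta$. Note that $\Gamma$ acts trivially on $\hR_p/\varpi$. A {\em Higgs module of level $p$} is a finite projective $\hR_p$-module $N$ with a semi-linear action $\sigma$ of $\Gamma/p\Gamma$, trivial on $N/\varpi N$, and with commuting equivariant endomorphisms $\theta_1,\dots,\theta_d$.

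The operator $(\sigma(\gamma_i)-1)/\varpi$ is killed by the polynomial with roots $(\zeta_p^j-1)/\varpi$ for $0\leq j<p$, and these roots are distinct modulo $\fm$. So $N$ is the direct sum of its eigenspaces. If each $R^{(\nu)}\subset R_p$ contains a unit, as happens when $X$ is \'etale over a torus and has the corresponding chart, such an $N$ is simply the base change of a Higgs module over $\hR_1$.

If the $\theta_i$ are topologically nilpotent, then $\exp(\Theta(g))$ converges in $1+\varpi\End(N)$, because $v(w^k/k!)\geq\delta$ for $k\geq1$. In this case we define $\mS(N)=\hoR\otimes_{\hR_p}N$, with $g$ acting by $g\otimes\sigma(g)\exp(\Theta(g))$.

\begin{teo}\label{crit}
{\rm (i)} Every direct summand $M$ of a $\delta$-small representation descends functorially to a finite projective $\hR_p$-module $N$ with a semi-linear action of $\Gamma$ trivial modulo $\varpi$. The operators $\theta_i=(pw)^{-1}\log(\gamma_i^p)$ preserve $N$.

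{\rm (ii)} The functor $\mS$ is an equivalence from the category of topologically nilpotent Higgs modules of level $p$ to the category of those $M$ for which the $\theta_i$ are topologically nilpotent.
\end{teo}

(i) If $M$ is $\delta$-small, we argue as in \ref{main1}, with $(m,n)=(1,1)$ and $\delta/p<a<\delta$. The inclusion $(g-1)N\subset p^aN$ holds because $\Gamma$ acts trivially on $\hR_p/\varpi$. By \ref{descent}(i), all morphisms descend, in particular projectors, which settles the case of direct summands. Since $\gamma_i\equiv1\bmod\varpi$ and $v(p\varpi)=v(\varpi^p)$, the $\hR_p$-linear operator $\gamma_i^p$ is congruent to $1$ modulo $\varpi^p$. Its logarithm is therefore divisible by $pw$.

(ii) Let $N$ be a topologically nilpotent Higgs module of level $p$. Choose generators that are eigenvectors, split the resulting surjection from a free module, and take the component of degree zero of the splitting. This makes $N$ an equivariant direct summand of a free module with a basis of eigenvectors. Extending the $\theta_i$ by zero, we see that $\mS(N)$ is a direct summand of a $\delta$-small representation, and that (i) gives back $N$ and its $\theta_i$.

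Conversely, let $M$ and $N$ be as in (i), with the $\theta_i$ topologically nilpotent. These operators commute with $\Gamma$. So $\sigma(g)=\exp(-\Theta(g))\circ g$ is a continuous semi-linear action, trivial modulo $\varpi$, and $\sigma(\gamma_i)^p=1$. This defines a quasi-inverse of $\mS$.

\begin{remas}\label{rem3}
(i) The successive approximation in \ref{descent} is the method of Tate and Sen. It replaces the obstruction theory of (\cite{F} Lemma 1) and (\cite{AG} 14.2, 14.3), which requires $\alpha>2\delta$. For smooth $X$, Morrow and Tsuji proved an analogous descent theorem for representations over ${\rm A}_{\inf}$ that are trivial modulo $\mu$ (\cite{MT} 1.13). Our passage from all $a<\alpha$ to $\alpha$ parallels (\cite{MT} 1.14).

(ii) Descent to $\hR_1$ fails at $\alpha=\delta$, even for $d=1$. A character $\nu$ of $\Gamma$ of order $p$ is trivial modulo $\varpi$. It admits no non-zero morphism to the trivial character over $\hR_1$, but the elements of $R^{(\nu)}$ give such morphisms over $\hoR$.
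\end{remas}

\section{Sen modules and parabolic Higgs modules}\label{SEN}

\subsection{}\label{cats}
Consider triples $(D,\rho,\Theta)$ consisting of a finite projective $A_\infty$-module $D$, a semi-linear action $\rho$ of $\Delta_\infty$, and endomorphisms $\Theta_1,\dots,\Theta_d$ that commute with each other and with $\rho$. By Cayley--Hamilton, the algebra $A[\Theta]\subset\End(D)$ is finite over $A$, hence affinoid. We call $\min_i\vsp(\Theta_i)$ the {\em slope} of $D$. The series $\exp(\Theta(g))$ converges in $A[\Theta]$ when $\vsp(\Theta(g))>\delta$, in particular for $g$ near $1$.

For $\varepsilon\in\{0,1\}$, let $\cC_\varepsilon$ be the category of triples such that each $x\in D$ satisfies
\[
\rho(g)x=\exp(\varepsilon\Theta(g))x
\]
for all $g$ in some open subgroup. It has tensor products and duals. A sequence is called exact if the underlying sequence of modules is exact. The objects of $\cC_1$ are the {\em Sen modules}. Those of $\Par=\cC_0$ are the {\em parabolic Higgs modules}, the Higgs field being $\theta=\Theta/w$. The functor $N\mapsto A_\infty\otimes_AN$ embeds the Higgs modules over $A$ fully faithfully in $\Par$. If the boundary is empty, it is an equivalence, by Galois descent.

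\subsection{}\label{level}
Let $D$ be an object of $\cC_\varepsilon$. For $m$ large, $\rho_0(g)=\exp(-\varepsilon\Theta(g))\rho(g)$ is a semi-linear action of $U_m$ with open stabilizers. Enlarging $m$, we can write $D=A_\infty\otimes_{A_m}D_m$, where $D_m$ is finite projective over $A_m$ and has generators fixed by $\rho_0(U_m)$. Then $D_m$ is the module of all vectors fixed by $\rho_0(U_m)$, so it is stable under $\rho$ and $\Theta$. The action $\rho$ on $D_m$ is continuous. If $\varepsilon=1$, we have $\Theta_i=m^{-1}\log\rho(\gamma_i^m)$ on $D_m$.

\begin{prop}[cf.\ \cite{T}]\label{decomp}
The functor $D\mapsto\mB\otimes_{A_\infty}D$ is a tensor equivalence $\cC_1\to\Rep$ that preserves and reflects short exact sequences.
\end{prop}

Let $D$ be a Sen module. Complete $D_m$ to a free $A_m$-module by a summand on which $U_m$ acts trivially. For $m'$ large, the resulting cocycle is $(m',0)$-normalized on $\Delta_{m'}$. By \ref{descent}(i), the $\Delta$-invariants of $\mB\otimes D$ lie in $D$, and by \ref{level} they are killed by $\Theta$. Applied to internal Hom's, this gives full faithfulness.

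For essential surjectivity we use the following fact twice. If a Banach ring is the closure of a filtered union of closed subrings, every idempotent matrix over it is conjugate to one over one of these subrings. (Approximate it, iterate $e\mapsto3e^2-2e^3$, and use that nearby idempotents are conjugate.)

Let $M\in\Rep$. As a module, $M\simeq e\mB^r$ with $e$ fixed by an open subgroup of $\Delta$. This subgroup acts continuously on the free module $M\oplus(1-e)\mB^r$. Choose $S$ as in \ref{facts}(c), so large that the cocycle is defined and congruent to $1$ modulo $p$ on the subgroup $\Sigma'\subset\Sigma$ fixing $S$. By \ref{almost}, the free module has a basis fixed by $\Sigma'$. Hence $M^{\Sigma'}$ is finite projective over $\mB^{\Sigma'}$, and its base change to $\mB$ is $M$. The ring $\mB^{\Sigma'}$ is a Galois extension of $\mB^\Sigma$ with group $\Sigma/\Sigma'$, since it receives an equivariant map from the Galois extension $S\ip$ of $R_\infty\ip$. By Galois descent, $M^\Sigma$ is finite projective over $\mB^\Sigma=\hR_\infty\ip$, and its base change to $\mB$ is $M$.

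We can now write $M^\Sigma\simeq e(\mB^\Sigma)^r$ with a new idempotent $e\in\Mat_r(A_m)$. The free representation $M\oplus(1-e)\mB^r$ of $\Delta_m$ has a cocycle that factors through $U_m$. After enlarging $m$, this cocycle is congruent to $1$ modulo $p^2$. By \ref{descent}(ii), there is a basis $x$ whose cocycle $c$ is $(m,0)$-normalized. By \ref{descent}(i), the projector $e$ onto $M$ preserves the $A_m$-span of $x$. Let $D_m\subset M^\Sigma$ be the image of this span; then $M=\mB\otimes_{A_m}D_m$.

The module $D_m$ is stable under $\Delta_\infty$. Indeed, let $g\in\Delta_\infty$ and write $g(ex)=xT$. As $\Delta_\infty$ is abelian, we have $c_hh(T)=Tg(c_h)$ for $h\in\Delta_m$. So $T$ has its entries in $A_m$, by \ref{descent}(i). The operators $\Theta_i=m^{-1}\log(\gamma_i^m)$ of $D_m$ make $A_\infty\otimes_{A_m}D_m$ a Sen module with image $M$.

Finally, every point $A_m\to C$ extends to $\mB$: extend $R_m\to\co_C$ to the integral extension $\oR$, and complete. A three-term complex of finite projective $A_m$-modules that becomes a short exact sequence over $\mB$ is thus one at every maximal ideal, hence is one over $A_m$. The converse is clear.

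\vspace{2mm}

The {\em Sen operators} and the {\em slope} of a rational representation are those of its Sen module.

\begin{cor}\label{slope}
The functor $\mS\colon(D,\rho,\Theta)\mapsto\mB\otimes_{A_\infty}D$, where $g$ acts by $g\otimes\exp(\Theta(g))\rho(g)$, is an equivalence from the parabolic Higgs modules of slope $>\delta$ to the rational representations of slope $>\delta$. It extends the functor of \ref{higgs}.
\end{cor}

Indeed, on objects of slope $>\delta$, multiplying $\rho(g)$ by $\exp(\pm\Theta(g))$ gives inverse functors between $\cC_0$ and $\cC_1$.

\begin{rema}\label{rem4}
We claim little novelty for this section. Sen theory for log smooth schemes was developed by Tsuji \cite{T}, who used it to complete the rational correspondence for small representations; see also \cite{RC}. For smooth $X$, a fully faithful functor on topologically nilpotent Higgs modules is described in (\cite{AHLB} \S2.1). Essential images are characterized by spectral conditions in \cite{AHLB} and, in the semi-stable case, in \cite{SW}. The Dolbeault representations of \cite{AG} have slope $>2\delta$ (\cite{AG} 13.23, 13.25).
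\end{rema}

\section{Optimality in dimension at least two}\label{OPT}

\begin{lem}\label{comm}
Let $N$ be a Higgs module over $\hR_1$ or $A$, a Higgs module of level $p$, or a parabolic Higgs module. If $\End(N)$ has no zero divisors, it is commutative.
\end{lem}

Inverting $p$ and extending scalars, we reduce to the parabolic case, with $N\neq0$. Then $N$ is supported on one component of $\Spec(A)$; let $L$ be its function field and $W=(L\otimes_AN)^{\Delta_\infty}$. By Galois descent, $\End(N)$ embeds in $L\otimes_A\End(N)=\End_{L[\Theta]}(W)$, and this ring has no zero divisors either. Its finite-dimensional central subalgebra $L[\Theta]$ is therefore a field. The ring is a matrix algebra over this field, necessarily of size one.

\begin{lem}\label{cyclic}
Let $\kappa$ be a finitely generated field over $\overline k$, and let $t,b\in\kappa$ be such that $t\notin\kappa^p$ and $b\notin\kappa^p(t)$. For $n$ large and $a=b^{pn+1}$, the $\kappa$-algebra with generators $z,x$ and relations
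\begin{equation}\label{rel}
z^p-z=a,\qquad x^p=t,\qquad xz=(z+1)x
\end{equation}
is a division algebra.
\end{lem}

This cyclic algebra is central simple of prime degree $p$. If it is not a division algebra, it has a module of dimension $p$, which we may identify with the field $\kappa(x)$. Let $\partial$ be the $\kappa$-derivation of $\kappa(x)$ with $\partial(x)=-x$. The operator $z-\partial$ commutes with $x$, so it is multiplication by an element $c=\sum_{j=0}^{p-1}c_jx^j$. We have $\partial^p=\partial$ and $\partial^{p-1}(c)=c-c_0$. Jacobson's formula $(\partial+c)^p=\partial^p+c^p+\partial^{p-1}(c)$ then gives $a=c^p-c_0$, that is,
\[
c_0=\sum_{j=0}^{p-1}c_j^pt^j-a .
\]
The elements $1,t,\dots,t^{p-1},b$ are linearly independent over $\kappa^p$, and $a\in\kappa^pb$. Complete them to a basis of $\kappa$ over $\kappa^p$, and let $\pi_1$ and $\pi_b$ be the projections onto $\kappa^p$ and $\kappa^pb$. Then $\pi_1(c_0)=c_0^p$ and $\pi_b(c_0)=-a$. In particular $c_0\neq0$.

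Let $\omega$ be the valuation attached to a polar prime divisor of $b$ on a normal projective model of $\kappa$. Its valuation ring is finite over its subring of $p$-th powers. So there is $k\geq0$, independent of $n$, such that $\pi_1$ and $\pi_b$ decrease $\omega$ by at most $k$. From $p\,\omega(c_0)\geq\omega(c_0)-k$ we get $\omega(c_0)\geq-k$, and then $\omega(a)\geq-2k$. This is false for $n$ large.

\subsection{}\label{gauss}
The rings $R_1/\fm R_1$ and $R_p/\fm R_p$ are non-zero and reduced, because the corresponding logarithmic schemes are smooth and saturated (\cite{AG} 6.3(iv), 6.6 and its proof). Let $O$ be the local ring of $R_1$ at a generic point of $\Spec(R_1/\fm R_1)$. It is a filtered union of discrete valuation rings, each uniformized by a uniformizer of a finite extension of $K$. Hence $O$ is a valuation ring of rank one with maximal ideal $\fm O$. Its residue field $\kappa$ is finitely generated of transcendence degree $d$ over $\overline k$.

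Put $\cK=\widehat O\ip$, and let $\mathfrak q$ be the kernel of $A\to\cK$. The ring $A/\mathfrak q$ is finite over a Tate algebra in $\dim(A/\mathfrak q)$ variables. Polynomials being dense in a Tate algebra, the residue field of the valuation induced on $A/\mathfrak q$ has transcendence degree at most $\dim(A/\mathfrak q)$ over $\overline k$. As this field contains $\kappa$, the prime $\mathfrak q$ is minimal. So $\mathfrak q=(1-e)A$ for an idempotent $e$, which lies in the normal ring $\hR_1$ (\cite{AG} 6.15).

Let $\nu=\zeta_p^{\chi_1}$. The $O$-module $R^{(\nu)}\otimes_{R_1}O$ is free of rank one, by \ref{facts}(a). Let $s$ be a generator and $t=s^p\in O$. The image $\bar s$ of $s$ in the reduced ring $R_p\otimes_{R_1}\kappa$ does not lie in $\kappa$. If we had $\bar t=c^p$ with $c\in\kappa$, then $\bar s-c$ would be a non-zero nilpotent. Hence $\bar t\notin\kappa^p$.

\begin{teo}\label{division}
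Suppose that $d\geq2$. There exists a $\frac1{p-1}$-small representation $M$ of rank $p$ such that the rings $\End(eM)$ and $\End(eM\ip)$ are non-commutative and have no zero divisors.
\end{teo}

We have $[\kappa:\kappa^p]=p^d>p$, and the image of $R_1$ generates $\kappa$. So there is $b\in R_1$ with $\bar b\notin\kappa^p(\bar t)$. Put $a=b^{pn+1}$ with $n$ as in \ref{cyclic}. The polynomial
\[
f(z)=\varpi^{-p}\big((1+\varpi z)^p-1\big)-a\in R_1[z]
\]
is monic and congruent to $z^p-z-a$ modulo $\fm$. Let $N=\hR_1[z]/(f)$ and $y=1+\varpi z$, so that $y^p=1+\varpi^pa$ is a unit of $\hR_1$. Let $M=\hoR\otimes_{\hR_1}N$, with $g$ acting by $g\otimes y^{\chi_1(g)}$. It is $\delta$-small, and its cocycle is $(1,1)$-normalized. By \ref{descent}(i),
\[
\cE:=\End(M\ip)=\big(A_p\otimes_A\End_A(N\ip)\big)^\Gamma .
\]
The algebra $N\ip$ is a Kummer extension of $A$. Its group is generated by the automorphism $\tau$ with $\tau(y)=\zeta_py$, that is, $\tau(z)=1+\zeta_pz$. Thus $\End_A(N\ip)=\bigoplus_jN\ip\tau^j$. Since $y\tau y^{-1}=\zeta_p^{-1}\tau$, we obtain
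\[
\cE=\bigoplus_{j=0}^{p-1}\big(R^{(\nu^j)}\otimes_{R_1}N\ip\big)\tau^j .
\]
This is a projective $A$-module, by \ref{facts}(d). So $e\cE$ embeds in $\cE\otimes_A\cK$, and it spans this algebra over $\cK$.

Put $x=s\tau$. The $z^ix^j$, for $0\leq i,j<p$, form a basis of $\cE\otimes_A\cK$, and
\[
f(z)=0,\qquad x^p=t,\qquad xz=(1+\zeta_pz)x .
\]
Their $\widehat O$-span is a ring whose reduction is the division algebra \eqref{rel}. Every non-zero element of $\cE\otimes_A\cK$ has a scalar multiple in this ring with non-zero reduction. Hence $\cE\otimes_A\cK$ has no zero divisors, and it is not commutative. The same then holds for $e\cE=\End(eM)\ip$ and for $\End(eM)$.

\begin{cor}\label{main2}
Suppose that $d\geq2$.

{\rm (i)} There is a fully faithful functor from $\alpha$-small representations to Higgs modules over $\hR_1$ if and only if $\alpha>\frac1{p-1}$. The same holds with Higgs modules of level $p$.

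{\rm (ii)} There is no fully faithful functor from rational representations of slope $\geq\frac1{p-1}$ to $\Par$.
\end{cor}

Sufficiency in (i) is \ref{main1}. The representation $M$ of \ref{division} is $\alpha$-small for all $\alpha\leq\delta$. Its only non-zero Sen operator is $\Theta_1=p^{-1}\log(1+\varpi^pa)$, so $M\ip$ has slope $\geq\delta$. A fully faithful functor $F$, even a non-additive one, induces an isomorphism of multiplicative monoids $\End(M)\simeq\End(F(M))$. This isomorphism preserves $0$, which is the unique absorbing element, and sends $e$ to an idempotent $e'$. Then $\End(e'F(M))$ is non-commutative without zero divisors, which contradicts \ref{comm}. The same argument applies to $M\ip$.

\begin{rema}\label{rem5}
Heuer showed that on the two-dimensional ball, some differentials are not Higgs fields of $v$-line bundles (\cite{H1} \S1.3). Corollary \ref{main2} gives the exact point at which the correspondence fails, on every chart and without any compatibility imposed on the functor. The example is modelled on the Azumaya algebra of differential operators in characteristic $p$ \cite{OV}. It should be viewed as an explicit manifestation of the Simpson gerbe of Bhatt and Zhang (\cite{B} \S4).
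\end{rema}

\section{Exponentials on an affinoid curve}\label{EXP}

\subsection{}\label{curve}
In this section, $A$ is the ring of an arbitrary connected smooth affinoid curve over $C$, and $L$ is its fraction field. Let $\tL$ be an algebraic closure of $L$, $G$ its Galois group, and $\tA$ the integral closure of $A$ in $\tL$. It is a union of affinoid algebras finite over $A$, so $\vsp$ is defined on $\tA$.

The letter $x$ denotes a maximal ideal of $A$, and ``almost all'' means all but finitely many. For each $x$ we choose a maximal ideal $\tx$ of $\tA$ above it. The local ring $O_x$ of $\tA$ at $\tx$ is a henselian valuation ring with residue field $C$. The stabilizer $I_x\subset G$ of $\tx$ is isomorphic to $\widehat\mZ$. Every open normal subgroup of $G$ contains $I_x$ for almost all $x$.

\begin{lem}\label{galois}
For every finite $G$-module $Q$ of $p$-power order, we have $\rH^2(G,Q)=0$, and the restriction map $\rH^1(G,Q)\to\bigoplus_x\rH^1(I_x,Q)$ is surjective.
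\end{lem}

We use Artin--Grothendieck vanishing for affinoid algebras (\cite{GZ} Theorem 1.7): if $B$ is an affinoid $C$-algebra, the \'etale cohomology of $\Spec(B)$ with torsion coefficients vanishes in degrees $>\dim(B)$.

Let $L'/L$ be a finite extension, with absolute Galois group $G'$, and let $B$ be the normalization of $A$ in $L'$. Then $\rH^2(\Spec(B),\mu_p)=0$. By the Kummer sequence, $\Pic(B)$ is $p$-divisible and $\Br(B)[p]=0$. The residue fields of the Dedekind ring $B$ at its maximal ideals are algebraically closed, so $\Br(L')=\Br(B)$. Thus $\rH^2(G',\mZ/p)=0$ for all open subgroups $G'$. It follows that $G$ has $p$-cohomological dimension at most $1$ (\cite{S} I \S3.3, \S4.1), whence the first assertion.

The functors $\rH^1(I_x,-)$ are right exact on finite modules, and $Q$ is a quotient of a finite sum of modules ${\rm Ind}_{G'}^G(\mu_{p^n})$. So it suffices to treat such a module. By Shapiro's lemma and Kummer theory, the map in question is then the divisor map $L'^\times\otimes\mZ/p^n\to\bigoplus_y\mZ/p^n$, where $y$ runs through the maximal ideals of $B$. Its cokernel is $\Pic(B)/p^n=0$.

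\subsection{}\label{Phi}
Consider the multiplicative groups
\[
\Lambda=\{u\in\tA \mid \vsp(u-1)>0\},\qquad\Lambda_0=\{u\in\tA \mid \vsp(u-1)>\delta\}.
\]
The quotient $\Lambda/\Lambda_0$ is a discrete $p$-primary $G$-module containing $\mu_{p^\infty}$. The map $\log\colon\Lambda\to\tA$ has kernel $\mu_{p^\infty}$, since it is injective on $\Lambda_0$ and $\tA$ is a domain. It is surjective: for $n$ large, any $p^n$-th root of $\exp(p^nb)$ lies in $\Lambda$ and has logarithm $b$. Put
\[
\Phi=\Hom(\Lambda/\Lambda_0,\mu_{p^\infty}).
\]
This is an abelian pro-$p$ group, written additively, with the continuous action $({}^g\phi)(u)=\phi(g^{-1}u)$ of $G$. Restriction to $\mu_{p^\infty}$ defines a $G$-invariant homomorphism $\deg\colon\Phi\to\mZ_p$, which is surjective because $\mu_{p^\infty}$ is divisible. To $\phi\in\Phi$ we attach the homomorphism
\begin{equation}\label{Ephi}
E_\phi\colon\tA\to\tA^\times,\qquad E_\phi(\log u)=u^{\deg\phi}\,\phi(u)^{-1}.
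\end{equation}
It is well defined, since the right-hand side is trivial on $\mu_{p^\infty}$. We have $E_{\phi+\psi}=E_\phi E_\psi$ and $g(E_\phi(b))=E_{{}^g\phi}(gb)$.

Choose a retraction $\phi_0\colon1+\fm\co_C\to\mu_{p^\infty}$ that is trivial on $1+\varpi\fm\co_C$, and define $\phi_x\in\Phi$ by $\phi_x(u)=\phi_0(u(\tx))$. This element has degree $1$ and is fixed by $I_x$. If $\log u$ vanishes at $\tx$, then $u(\tx)\in\mu_{p^\infty}$. Therefore, for $a\in\mZ_p$ and $b,b'\in\tA$,
\begin{equation}\label{residue}
b(\tx)=b'(\tx)\ \Longrightarrow\ E_{a\phi_x}(b)(\tx)=E_{a\phi_x}(b')(\tx).
\end{equation}

\begin{prop}\label{cocycle}
Let $\chi\colon G\to\mZ_p$ be a continuous homomorphism that vanishes on $I_x$ for almost all $x$. There exist a continuous cocycle $c\colon G\to\Phi$ with $\deg\circ\,c=\chi$, and elements $\psi_x\in\Phi$, such that for every $x$,
\begin{equation}\label{local}
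c(g)=\chi(g)\phi_x+{}^g\psi_x-\psi_x\qquad(g\in I_x).
\end{equation}
\end{prop}

We use the standard reduction of an embedding problem to the case of a finite kernel (cf.\ \cite{S} I \S3.4), keeping the $\psi_x$ as part of the data. Consider the triples $(\cN,c,(\psi_x))$, where $\cN$ is a closed $G$-submodule of $\ker(\deg)$ and $(c,(\psi_x))$ is a solution with values in $\Phi/\cN$. One such triple is $(\ker(\deg),\chi,(0))$. Say that a triple is smaller than another if it lifts it. By compactness, $\Phi/\bigcap\cN_j=\varprojlim\Phi/\cN_j$ for every chain $(\cN_j)$. So Zorn's lemma gives a minimal triple, and we must show that its $\cN$ is zero.

Suppose not, and let $\cU\subset\Phi$ be an open $G$-submodule that does not contain $\cN$. Put $\cN'=\cN\cap\cU$. The module $Q=\cN/\cN'$ embeds in the finite module $\Phi/\cU$. Since $\rH^2(G,Q)=0$, $c$ lifts to a continuous cocycle $c'\colon G\to\Phi/\cN'$. Choose lifts $\psi'_x$ of the $\psi_x$. Then
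\[
z_x(g)=c'(g)-\chi(g)\phi_x-({}^g\psi'_x-\psi'_x)
\]
is a continuous cocycle $I_x\to Q$. For almost all $x$, the group $I_x$ acts trivially on $\Phi/\cU$, and both $\chi$ and $c'\bmod\cU$ vanish on it. For these $x$, the image of $z_x$ in $\Phi/\cU$ is zero, so $z_x=0$.

By \ref{galois}, there are a continuous cocycle $z\colon G\to Q$ and elements $q_x\in Q$ such that $z_x(g)=z(g)+{}^gq_x-q_x$ for all $x$ and all $g\in I_x$. Then $(\cN',c'-z,(\psi'_x+q_x))$ is a strictly smaller triple, a contradiction.

\subsection{}\label{operators}
Let $V$ be a finite-dimensional $\tL$-vector space, and $\Theta$ an endomorphism of $V$ that is integral over $A$. Its eigenvalues $b$ lie in $\tA$; let $V^b$ be its generalized eigenspaces. For $\phi\in\Phi$, we define $E_\phi(\Theta)\in\tL[\Theta]^\times$ by
\[
E_\phi(\Theta)|V^b=E_\phi(b)\exp\big(\deg(\phi)(\Theta-b)\big),
\]
the last exponential being a finite sum.

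\begin{lem}\label{calculus}
{\rm (i)} The map $\phi\mapsto E_\phi(\Theta)$ is a homomorphism. It is functorial in $(V,\Theta)$, and $E_\phi(\Theta\otimes1+1\otimes\Theta')=E_\phi(\Theta)\otimes E_\phi(\Theta')$.

{\rm (ii)} If $g\in G$ and $\sigma$ is a $g$-semi-linear automorphism of $V$ commuting with $\Theta$, then $\sigma E_\phi(\Theta)\sigma^{-1}=E_{{}^g\phi}(\Theta)$.

{\rm (iii)} We have $E_\phi(\Theta)=\exp(\deg(\phi)\Theta)\in A[\Theta]^\times$ for all $\phi$ in an open subgroup of $\Phi$. If $\vsp(\Theta)>\delta$, this holds for all $\phi$.

{\rm (iv)} For almost all $x$, we have $E_\phi(\Theta)\in O_x[\Theta]^\times$ for all $\phi$.

{\rm (v)} For every $x$ and every $a\in\mZ_p$, we have $E_{a\phi_x}(\Theta)\in O_x[\Theta]^\times$.
\end{lem}

Assertions (i) and (ii) follow from \ref{Phi}, since $V^b\otimes V'^{b'}\subset(V\otimes V')^{b+b'}$ and $\sigma(V^b)=V^{gb}$.

(iii) For each eigenvalue $b$, choose $u\in\Lambda$ with $\log u=b$. For $\phi$ near $0$ we have $\phi(u)=1$ and $u^{\deg\phi}\in\Lambda_0$, so $E_\phi(b)=\exp(\deg(\phi)b)$. The assertion follows from the addition formula for $\exp$ in the finite $A$-algebra $A[b,\Theta]\subset\End(V^b)$. If $\vsp(\Theta)>\delta$, we can take $u=\exp(b)\in\Lambda_0$, and there is no condition on $\phi$.

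(iv) For almost all $x$, the differences of distinct eigenvalues are units of $O_x$. The projectors onto the $V^b$ then lie in $O_x[\Theta]$, and so do the $E_{\pm\phi}(\Theta)$, since $O_x$ contains $\tA$.

(v) Put $T=E_{a\phi_x}(\Theta)$. By (i) and (iii), $T^{p^n}\in A[\Theta]^\times$ for some $n$. The finite $O_x$-algebra $O_x[\Theta]$ is a product of henselian local rings with residue field $C$, indexed by the values $\lambda=b(\tx)$ of the eigenvalues. By \eqref{residue}, the number $e_\lambda=E_{a\phi_x}(b)(\tx)$ depends only on $\lambda$. Its $p^n$-th power is the residue of $T^{p^n}$ at $\lambda$. As $C$ has characteristic $0$, Hensel's lemma gives $T'\in O_x[\Theta]^\times$ with residues $e_\lambda$ and $T'^{p^n}=T^{p^n}$. Then $T/T'$ is a root of unity in $\tL[\Theta]$, so it acts on each $V^b$ by a scalar in $\mu_{p^n}(C)$. This scalar has residue $1$ at $\tx$, so it equals $1$. Hence $T=T'$.

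\section{The correspondence in dimension one}\label{CUR}

We return to the notation of \S\ref{NC}, with $d=1$. We write $\Theta=\Theta_1$ and $\chi=\chi_1$.

\begin{teo}\label{main3}
Suppose that $d=1$. There exists an $A$-linear tensor equivalence
\[
\mS\colon\Par\stackrel{\sim}{\longrightarrow}\Rep
\]
from all parabolic Higgs modules to all rational representations, with the following properties.
\begin{itemize}
\item[{\rm (i)}] It preserves and reflects short exact sequences.
\item[{\rm (ii)}] The Sen operator of $\mS(N,\theta)$ has the same characteristic polynomial as $w\theta$.
\item[{\rm (iii)}] On objects of slope $>\frac1{p-1}$, it is isomorphic to the functor of \ref{slope}. In particular, it extends the functor $\mathbb V$ of \cite{AG} on small Higgs modules over $A$.
\end{itemize}
If the boundary is empty, $\Rep$ is thus equivalent to the category of all Higgs modules over $\hR_1\ip$.
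\end{teo}

The proof is given in \ref{proof3}. We first describe $\cC_0$ and $\cC_1$ in terms of the generic point and of lattices at the closed points.

\subsection{}\label{tilde}
The categories $\cC_\varepsilon$ are products over the connected components of $\Spec(A)$. We replace $A$ by one of its factors, and the $A_m$ by the corresponding factors, and use the notation of \ref{curve}. Choose an $A$-homomorphism $\iota\colon A_\infty\to\tL$. By \ref{facts}(d), there is a continuous homomorphism $G\to\Delta_\infty$, $g\mapsto\bar g$, such that $g\circ\iota=\iota\circ\bar g$. Let $\overline G$ be its image, $G_\infty$ its kernel, and $G_m$ the inverse image of $U_m$. We view $\chi$ as a character of $G$. It vanishes on $G_\infty$, and on $I_x$ for $x$ outside the boundary.

Let $\tC_\varepsilon$ be the category of systems $(V,\rho,\Theta,(V_x))$ of the following kind.
\begin{itemize}
\item[(a)] $(V,\Theta)$ is as in \ref{operators}, and $\rho$ is a semi-linear action of $G$ commuting with $\Theta$. Each $y\in V$ satisfies $\rho(g)y=\exp(\varepsilon\chi(g)\Theta)y$ for all $g$ in some open subgroup.
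\item[(b)] For every $x$, $V_x$ is a free $O_x$-lattice in $V$, stable under $\Theta$ and $\rho(I_x)$. It has a basis fixed by $\rho(I_x\cap G_\infty)$.
\item[(c)] Some basis of $V$, hence every basis, is a basis of $V_x$ for almost all $x$.
\end{itemize}
The morphisms are the linear maps that commute with $\rho$ and $\Theta$ and respect the lattices. A sequence is called exact if it is exact on each $V_x$. To an object $D$ of $\cC_\varepsilon$ we attach
\[
V=\tL\otimes_{A_\infty}D,\qquad V_x=O_x\otimes_{A_\infty}D,
\]
with $g$ acting by $g\otimes\rho(\bar g)$. Conditions (a) and (c) are clear. For (b), note that the image of $D$ is fixed by $G_\infty$ and contains a basis of $V_x$.

\begin{lem}\label{gluing}
The functor $\cC_\varepsilon\to\tC_\varepsilon$ just defined is an $A$-linear tensor equivalence that preserves and reflects short exact sequences.
\end{lem}

We construct a quasi-inverse. The ring $A'_m=\iota(A_m)$ is a direct factor of $A_m$, and it is the normalization of $A$ in $L_m=\tL^{G_m}$. The group $\Delta_\infty$ permutes the factors of $A_m$ transitively, and the stabilizer of $A'_m$ is $\overline GU_m$.

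Let $(V,\rho,\Theta,(V_x))$ be an object of $\tC_\varepsilon$. For $m$ large, $\rho_0(g)=\exp(-\varepsilon\chi(g)\Theta)\rho(g)$ is a semi-linear action of $G_m$ with open stabilizers. By Hilbert 90, its space $W$ of fixed vectors is an $L_m$-form of $V$. It is stable under $\Theta$ and $\rho(G)$.

We claim that, after enlarging $m$, every $V_x$ has a basis in $W$. By (c), only finitely many $x$ need to be considered. For such an $x$, take a basis as in (b). Its stabilizer in $I_x\cap G_m$ for $\rho_0$ is open and contains $I_x\cap G_\infty$. By compactness, it is all of $I_x\cap G_m$ once $m$ is large enough. The basis then lies in $\tL^{I_x\cap G_m}\otimes_{L_m}W$. The field $\tL^{I_x\cap G_m}$ is the henselization of $L_m$ at $\tx$, in which $L_m$ is dense. Approximating the basis proves the claim.

Every maximal ideal $y$ of $A'_m$ is of the form $g(\tx)\cap A'_m$. Put $W_y=W\cap\rho(g)V_x$. By the claim, this is a lattice over the local ring of $A'_m$ at $y$. The element $g$ is determined up to $I_x$ on the right and $G_m$ on the left. Now $\rho(I_x)$ preserves $V_x$, and $\rho(G_m)$ acts on $W$ through $A[\Theta]^\times$. So $W_y$ does not depend on $g$. By (c), applied to finitely many translates of a basis of $W$, this basis generates $W_y$ for almost all $y$.

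Since $A'_m$ is a Dedekind ring, $D'=\bigcap_yW_y$ is a finite projective $A'_m$-module with localizations $W_y$. It is stable under $\Theta$ and $\rho(G)$, and $G_\infty$ acts trivially on it. The action of $\overline G$ extends uniquely to $\overline GU_m$ in such a way that $g\in U_m$ acts by $\exp(\varepsilon\chi(g)\Theta)$. Inducing from $\overline GU_m$ to $\Delta_\infty$ gives a finite projective $A_m$-module $D_m$. Then $A_\infty\otimes_{A_m}D_m$ is an object of $\cC_\varepsilon$ whose image is the given system.

This construction is functorial, because one $m$ can be used for two objects at once. If the system comes from an object $D$ of $\cC_\varepsilon$, then for $m$ large $W=L_m\otimes_{A_m}D_m$ and $D'=A'_m\otimes_{A_m}D_m$, with $D_m$ as in \ref{level}; so we recover $D$. Compatibility with tensor products is clear. Finally, exactness can be tested at the maximal ideals of $A_m$, and each of them is conjugate under $\Delta_\infty$ to one lying below some $\tx$.

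\subsection{}\label{proof3}
We can now prove \ref{main3}. By \ref{decomp} and \ref{gluing}, it suffices to construct a suitable equivalence $\tC_0\to\tC_1$. Fix $c$ and $(\psi_x)$ as in \ref{cocycle}. To an object $(V,\rho,\Theta,(V_x))$ of $\tC_0$ we attach $(V,\rho',\Theta,(V'_x))$, where
\begin{equation}\label{twist}
\rho'(g)=E_{c(g)}(\Theta)\,\rho(g),\qquad V'_x=E_{\psi_x}(\Theta)^{-1}V_x .
\end{equation}
We check that it is an object of $\tC_1$.

(a) By \ref{calculus}(i)--(ii) and the cocycle relation, $\rho'$ is a semi-linear action commuting with $\Theta$. By \ref{calculus}(iii) and the continuity of $c$, we have $\rho'(g)=\exp(\chi(g)\Theta)\rho(g)$ for $g$ near $1$.

(b) The lattice $V'_x$ is stable under $\Theta$. For $g\in I_x$, \eqref{local} and \ref{calculus}(ii) give
\[
\rho'(g)=E_{\psi_x}(\Theta)^{-1}\circ E_{\chi(g)\phi_x}(\Theta)\rho(g)\circ E_{\psi_x}(\Theta).
\]
The middle operator preserves $V_x$, by \ref{calculus}(v). So $V'_x$ is stable under $\rho'(I_x)$. For $g\in I_x\cap G_\infty$ the middle operator is $\rho(g)$. So $E_{\psi_x}(\Theta)^{-1}$ carries a basis of $V_x$ fixed by $\rho(I_x\cap G_\infty)$ to a basis of $V'_x$ fixed by $\rho'(I_x\cap G_\infty)$.

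(c) By \ref{calculus}(iv), $V'_x=V_x$ for almost all $x$.

By \ref{calculus}(i), \eqref{twist} defines an $A$-linear tensor functor. The same formulas with $-c$ and $-\psi_x$ define, by the same verification, an inverse functor $\tC_1\to\tC_0$. Both are exact, since $V'_x$ is functorially isomorphic to $V_x$; this proves (i). The pair $(V,\Theta)$ is unchanged, which proves (ii). If the slope is $>\delta$, then \ref{calculus}(iii) gives $\rho'(g)=\exp(\chi(g)\Theta)\rho(g)$ for all $g$ and $V'_x=V_x$ for all $x$; this proves (iii).

\begin{cor}\label{coh}
Suppose that $d=1$. Let $(N,\theta)$ be a parabolic Higgs module and $N_0=N^{\Delta_\infty}$. There are functorial isomorphisms
\[
\rH^0_{\rm cont}(\Delta,\mS(N))\simeq\ker(\theta|N_0),\qquad\rH^1_{\rm cont}(\Delta,\mS(N))\simeq N_0/\theta N_0 .
\]
\end{cor}

Indeed, the groups on the left are the groups of morphisms and of extensions from the unit object to $\mS(N)$ in $\Rep$. By \ref{main3}, they can be computed in $\Par$. There, in an extension of the unit object by $N$, the element $1$ has an invariant lift, obtained by averaging. The image of this lift under $\theta$ classifies the extension in $N_0/\theta N_0$.

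\begin{cor}
For a chart of relative dimension $d\geq1$, the categories $\Rep$ and $\Par$ are equivalent if and only if $d=1$.
\end{cor}

This follows from \ref{main3} and \ref{main2}(ii).

\begin{remas}\label{rem7}
(i) The use of an exponential of $C$ to go beyond small objects is due to Faltings \cite{F}. Twisting along spectral covers is the method of Heuer \cite{H2} and Heuer--Xu \cite{HX}. In those works, properness provides Picard varieties, which make the twists coherent. Here that role is played by \ref{cocycle}, which treats all spectral covers, singular or not, at once. In rank one, Heuer proved that on a paracompact smooth curve every differential is the Higgs field of a $v$-line bundle (\cite{H1} Theorem 1.3).

(ii) Rational coefficients are necessary in \ref{main3}. For $d=1$ and $\nu$ of order $p$, the group $\rH^1_{\rm cont}(\Delta,\hoR)$ contains by inflation the non-zero torsion group $R^{(\nu)}/\varpi$. On the other hand, the self-extensions of the trivial Higgs module over $\hR_1$ form the torsion-free group $\hR_1$. So no exact equivalence preserving the unit object exists between all integral representations and all Higgs modules over $\hR_1$. We have not determined whether, for $d=1$, the nilpotence condition in \ref{crit} can be removed by changing the functor.

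(iii) Our equivalences depend on the chart, and that of \ref{main3} also depends on the choices made in \ref{Phi} and \ref{cocycle}. We do not assert that they are functorial in $X$. Beyond the range of \cite{AG} they are not given by the Higgs--Tate algebra, whose soluble Higgs modules over $A$ are exactly the small ones (\cite{AG} 13.25).
\end{remas}

\end{document}
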